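\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Talg}{\mathbb{T}_{\mathfrak{gl}(\infty)}}
\newcommand{\Tind}{\mathbf{T}_{\mathfrak{gl}(V)}}
\newcommand{\Tpro}{\widehat{\mathbf{T}}_{\mathfrak{gl}(V)}}
\newcommand{\ots}{\mathbin{\widehat{\otimes}^{\ast}}}
\newcommand{\otsh}{\mathbin{\widehat{\otimes}^{!}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\title{Topological tensor representations of $\mathfrak{gl}(V)$ as completions along a Borel subalgebra}
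\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a complex vector space of countable dimension. Esposito and Penkov proved that their category $\Tpro$ of topological tensor representations of $\gl(V)=\mathrm{End}\,V$ is antiequivalent, as an abelian symmetric monoidal category, to the category $\Talg$ of tensor modules over the finitary Lie algebra $\gl(\infty)$.

We give a short proof which uses no structure theory of $\Talg$. Its one representation-theoretic step is that the terms of a natural filtration of any tensor module are finitely generated over the upper triangular matrices. This makes completion a functor on $\Talg$, and the continuous dual of the completion is the required antiequivalence.
\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space with a countably infinite basis. Two Lie algebras act on it: the algebra $\gl(V)$ of all linear operators, and the subalgebra $\gl(\infty)$ of matrices with finitely many nonzero entries. The mixed tensor powers of $V$ and of its restricted dual $V_*$ generate the category $\Talg$ of tensor modules over $\gl(\infty)$, studied in \cite{PStyr}, \cite{DPS} and \cite{SS}. Replacing $V_*$ by the full dual $\bV$ produces an equivalent category of $\gl(V)$-modules \cite{PS}, \cite{C}, which however misses the adjoint representation.

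To include it, Esposito and Penkov \cite{EP1} completed the tensor powers in two mutually dual ways and obtained categories $\Tind$ and $\Tpro$ of topological $\gl(V)$-modules. Their main theorem \cite[Theorem 3.9 and Proposition 4.3]{EP1} says that both categories are abelian and symmetric monoidal, that the weight part is a monoidal equivalence $\Tind\to\Talg$, and that continuous duality is a monoidal antiequivalence between $\Tind$ and $\Tpro$. Thus $\Tpro$ is antiequivalent to $\Talg$.

The proof in \cite{EP1} rests on two results of \cite{DPS}: the mixed tensor powers are injective cogenerators of $\Talg$, and the morphisms between them are spanned by compositions of contractions and permutations. With these, an open mapping theorem and the formalism of quasi-abelian categories, one shows that morphisms between sums of completed tensor powers have closed image, that every object embeds in such a sum, and finally, through injective copresentations, that the weight part is an equivalence. The extension to Tate spaces in \cite{EP2} follows the same plan. We know of no other proof.

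We prove the whole theorem by writing down the inverse functor. A tensor module $X$, presented as a subquotient of a sum of tensor powers, has a natural filtration $X_1\subset X_2\subset\dots$, and can be completed to
$$
\bC(X)=\bigcup_n\prod_\chi X_n^\chi ,
$$
where $\chi$ runs over the weights. The only real issue is whether a homomorphism of tensor modules respects the filtrations up to a shift of index. It does, because \emph{each $X_n$ is a finitely generated module over the Lie algebra of finitary upper triangular matrices}. After that, the theorem follows by density. We need neither of the two results of \cite{DPS}, nor the open mapping theorem, nor quasi-abelian categories, and closedness of images comes out as a consequence. Our outside inputs are the finite-dimensional representations of $\mathfrak{sl}(2)$, Baire's theorem, and two basic facts on linear topologies recalled in Section 2.

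Several ingredients are due to Esposito and Penkov. The filtration and the decomposition of its completed terms into products of weight spaces appear in \cite[Lemmas 3.1 and 3.3]{EP1}. The device of moving a weight by a root operator is taken from their proof that images are closed \cite[Proposition 3.6]{EP1}. What we add is that it gives finite generation in an arbitrary subquotient, and that this one fact replaces the rest of their argument. The general Lemmas \ref{lem:dual} and \ref{lem:tensor} are known, see \cite[Proposition 2.6]{EP1}, \cite[Proposition 2.3]{EP2} and \cite[Section 5]{CO}; we include their proofs.

The paper is arranged as follows. Section 2 contains the linear algebra of completions. In Section 3 we prove the finite generation and deduce the equivalences of abelian categories (Theorem \ref{thm:main}). Section 4 shows that they respect Beilinson's tensor products (Theorem \ref{thm:monoidal}).

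\section{Preliminaries on completions}

\subsection{Inductive and projective limits}
The field $\CC$ is discrete, all topologies are linear, $W^*$ is the continuous dual of $W$, and $\perp$ denotes annihilators. \emph{Discrete} spaces are assumed to have at most countable dimension, and a \emph{linearly compact} space is a product of at most countably many copies of $\CC$. We use two standard facts.
\begin{itemize}
\item Continuous duality is an antiequivalence between discrete and linearly compact spaces, under which annihilators match the subspaces of a discrete space with the closed subspaces of its dual \cite[Chapter II]{Lef}. In particular, a closed subspace of a linearly compact space is a topological direct summand.
\item A topological direct sum of complete Hausdorff spaces is complete and Hausdorff \cite[Lemma 1.2]{Po}.
\end{itemize}
Note also that $Z=Z^{\perp\perp}$ for a closed subspace $Z$ of any space: if $w\notin Z$, then $w\notin Z+P$ for some open subspace $P$, and a linear form vanishing on $Z+P$ is continuous.

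A space is \emph{ind-linearly compact} if it is the limit $W=\varinjlim W_n$ of a sequence of closed embeddings of linearly compact spaces. A subspace of $W$ is open when it meets each $W_n$ in an open subspace. Splitting the embeddings exhibits $W$ as a topological direct sum of linearly compact spaces, so $W$ is complete and Hausdorff, and each $W_n$ is a closed topological subspace. A space is \emph{pro-discrete} if it is the limit $Z=\varprojlim Z_n$ of a sequence of surjections of discrete spaces. With continuous linear maps, these two classes form categories $\mathcal I$ and $\mathcal P$.

\begin{lem}\label{lem:dual}
The formulas $(\varinjlim W_n)^*=\varprojlim W_n^*$ and $(\varprojlim Z_n)^*=\varinjlim Z_n^*$ define mutually quasi-inverse antiequivalences between $\mathcal I$ and $\mathcal P$.
\end{lem}

\begin{proof}
As identities of vector spaces the formulas hold by the definition of the limit topologies, and biduality holds term by term. We must check that transposes are continuous; for identity maps this will also show that the topology of the dual does not depend on the chosen sequence. A morphism $Z\to Z'$ in $\mathcal P$ induces, for each $n$, a map $Z_m\to Z'_n$ for some $m$. For a morphism $f\colon W\to W'$ in $\mathcal I$, the complete metrizable space $W_n$ is the union of the closed subspaces $W_n\cap f^{-1}(W'_m)$. By Baire's theorem one of them is open, hence of finite codimension, so $f(W_n)\subset W'_m$ for large $m$. In both cases the transpose is continuous.
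\end{proof}

\subsection{Filtered weight modules}
Fix a basis $v_1,v_2,\dots$ of $V$. Let $\fh\subset\gl(V)$ consist of all diagonal matrices, let $\varepsilon_k$ be the weight of $v_k$, and put $\Lambda=\bigoplus_k\ZZ\varepsilon_k$. We write weights as $\chi=\sum_k\chi_k\varepsilon_k$. The \emph{weight part} $W^{wt}$ of an $\fh$-module $W$ is the sum of its weight spaces $W^\chi$.

\begin{defn}
A \emph{filtered weight module} is an $\fh$-module $X=\bigoplus_{\chi\in\Lambda}X^\chi$ which is the union of a given chain of submodules $X_1\subset X_2\subset\dots$ with finite-dimensional weight spaces. We set
$$
\overline X_n=\prod_\chi X_n^\chi,\qquad X_n^\circ=\bigoplus_\chi (X_n^\chi)^*,\qquad
\bC(X)=\varinjlim \overline X_n,\qquad \bD(X)=\bC(X)^*=\varprojlim X_n^\circ .
$$
An $\fh$-homomorphism $f\colon X\to Y$ is \emph{bounded} if each $f(X_n)$ lies in some $Y_m$.
\end{defn}

A bounded homomorphism $f$, applied to each weight component, gives a continuous map $\bC(f)\colon\bC(X)\to\bC(Y)$. Its transpose is denoted by $\bD(f)$.

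\begin{lem}\label{lem:compl}
Let $X$ be a filtered weight module.
\begin{enumerate}[(a)]
\item $X$ is dense in $\bC(X)$, and $\bC(X)^{wt}=X$.
\item If $Y\subset X$ is an $\fh$-submodule, and $Y$ and $X/Y$ carry the induced filtrations, then
$$
0\to\bC(Y)\to\bC(X)\to\bC(X/Y)\to0,\qquad 0\to\bD(X/Y)\to\bD(X)\to\bD(Y)\to0
$$
are split exact sequences of topological vector spaces. In particular, $\bC(Y)$ is the closure of $Y$, and $\bD(X/Y)=\bC(Y)^\perp$.
\item Every closed $\fh$-stable subspace of $\bC(X)$ is some $\bC(Y)$, and every closed $\fh$-stable subspace of $\bD(X)$ is some $\bD(X/Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $X_n$ is dense in $\overline X_n$, and a weight vector of $\bC(X)\subset\prod_\chi X^\chi$ has only one nonzero component.

(b) Choose inductively $\fh$-stable complements $Y'_n\supset Y'_{n-1}$ to $Y\cap X_n$ in $X_n$. Then $X=Y\oplus\bigcup_nY'_n\cong Y\oplus X/Y$ as filtered weight modules. Apply $\bC$ and $\bD$.

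(c) Let $Z\subset\bC(X)$ be closed and $\fh$-stable. Then $Z\cap\overline X_n$ is the annihilator of an $\fh$-submodule of $X_n^\circ$. That submodule is the sum of its weight spaces, so $Z\cap\overline X_n=\prod_\chi(Z\cap X_n^\chi)$. Hence $Z=\bC(Z\cap X)$. If instead $Z\subset\bD(X)$, then $Z^\perp=\bC(Y)$ for some $Y$ by the first case, and $Z=Z^{\perp\perp}=\bD(X/Y)$.
\end{proof}

\begin{rmk*}
One can also form $\varinjlim W_n$ among all topological spaces, as the wording of \cite{EP1} suggests. The proofs of Lemmas \ref{lem:dual} and \ref{lem:compl}(c) show that this changes neither the continuous linear maps nor the closed $\fh$-stable subspaces, so the categories below are unaffected.
\end{rmk*}

\section{The categories $\Tind$ and $\Tpro$ via completion}

\subsection{The filtration of a tensor module}
Let $V_n$ be the span of $v_1,\dots,v_n$, let $V_*\subset\bV=V^*$ be the span of the coordinate functions $v_k^*$, and put $V^{p,q}=V^{\otimes p}\otimes V_*^{\otimes q}$. The matrix units $E_{kl}$ form a basis of $\gl(\infty)$, and those with $k\le l$ span a Borel subalgebra $\fb$.

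The category $\Talg$ is the full subcategory of $\gl(\infty)$-modules whose objects admit a \emph{presentation} $X\cong A/B$, where $B\subset A$ are submodules of a finite direct sum $M$ of modules $V^{p,q}$. It is closed under subquotients and finite direct sums, so it is abelian. Since the $E_{kk}$ separate the elements of $\Lambda$, all submodules of $M$ are $\fh$-stable and all morphisms in $\Talg$ commute with $\fh$.

Filter $V^{p,q}$ by $V^{p,q}_n=V_n^{\otimes p}\otimes V_*^{\otimes q}$, filter $M$ by the direct sums $M_n$ of these, and let $X_n$ be the image of $A\cap M_n$ in $X=A/B$. The weight of a monomial
$$
v_{i_1}\otimes\dots\otimes v_{i_p}\otimes v^*_{j_1}\otimes\dots\otimes v^*_{j_q},\qquad i_1,\dots,i_p\le n,
$$
together with $i_1,\dots,i_p$, determines $j_1,\dots,j_q$ up to order. Hence $M_n$ has finite-dimensional weight spaces, and $X$ is a filtered weight module. For a submodule $Y=A'/B$ of $X$, the presentations $A'/B$ of $Y$ and $A/A'$ of $X/Y$ give the filtrations induced from $X$; for $Y$ this is the identity $A'\cap((A\cap M_n)+B)=(A'\cap M_n)+B$.

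\begin{prop}\label{prop:key}
For every presentation of $X$ and every $n$, the space $X_n$ is a finitely generated $\fb$-module.
\end{prop}

\begin{proof}
If $k\le l$ or $l>n$, then $E_{kl}$ preserves $V_n$, and therefore $M_n$ and $X_n$. In particular $X_n$ is a $\fb$-module. Choose $d$ with $p+q\le d$ for all summands $V^{p,q}$ of $M$. Every weight $\chi$ of $X_n$ satisfies
$$
\sum_k|\chi_k|\le d,\qquad \chi_k\le0\ \text{ for } k>n .
$$
Only finitely many such weights have $\chi_l=0$ for all $l>n+d$. Their weight spaces in $X_n$ span a finite-dimensional space; let $N$ be the $\fb$-module it generates. We show that $X_n^\chi\subset N$ for every weight $\chi$ of $X_n$, by induction on $\sum_k k|\chi_k|$.

We may assume that $\chi_l<0$ for some $l>n+d$. At most $d$ coordinates of $\chi$ are nonzero, so $\chi_k=0$ for some $k$ with $n<k\le n+d$. Put $\gamma=\varepsilon_k-\varepsilon_l$. Both $E_{kl}$ and $E_{lk}$ preserve $X_n$, so $\bigoplus_{j\in\ZZ}X_n^{\chi+j\gamma}$ is a finite-dimensional module over the copy of $\mathfrak{sl}(2)$ which they generate. The eigenvalue of $E_{kk}-E_{ll}$ on $X_n^\chi$ is $-\chi_l>0$. In a finite-dimensional $\mathfrak{sl}(2)$-module every vector of positive weight is in the image of the raising operator, whence
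$$
X_n^\chi=E_{kl}\,X_n^{\chi-\gamma}.
$$
Passing from $\chi$ to $\chi-\gamma$ lowers the induction parameter by $l-k>0$, and $E_{kl}\in\fb$. Thus $X_n^\chi\subset N$.
\end{proof}

\begin{cor}\label{cor:bounded}
Every morphism $f\colon X\to Y$ in $\Talg$ is bounded, whatever the presentations of $X$ and $Y$.
\end{cor}

\begin{proof}
The images of finitely many generators of $X_n$ lie in some $Y_m$, and $Y_m$ is $\fb$-stable.
\end{proof}

Consequently $\bC$ and $\bD$ are functors on $\Talg$, independent of the presentations up to canonical isomorphism.

\subsection{The two topological categories}
Following \cite{EP1}, put
$$
\bV^{p,q}=V^{\otimes p}\otimes(V^{\otimes q})^*=\varinjlim_n\, V_n^{\otimes p}\otimes(V^{\otimes q})^*,\qquad \widehat{\bV}^{p,q}=(\bV^{q,p})^* .
$$
The Lie algebra $\gl(V)$ acts on these spaces by continuous operators, through the Leibniz rule and the contragredient action.

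\begin{defn}
An object of $\Tind$ is a quotient $Z/U$, where $U\subset Z$ are closed $\gl(V)$-submodules of a finite direct sum of spaces $\bV^{p,q}$. The objects of $\Tpro$ are obtained in the same way from the spaces $\widehat{\bV}^{p,q}$. In both categories the morphisms are the continuous $\gl(V)$-homomorphisms.
\end{defn}

The space $V_n^{\otimes p}\otimes(V^{\otimes q})^*$ is the product of the lines spanned by the monomials of $V^{p,q}_n$. Grouping the monomials by weight gives $\bV^{p,q}=\bC(V^{p,q})$. So the finite direct sums in the definition are the spaces $\bC(M)$ and $\bD(M)$, with $M$ as above.

\begin{lem}\label{lem:approx}
For $g\in\gl(V)$, let $g_r\in\gl(\infty)$ be the upper left $r\times r$ corner of $g$. Then
\begin{equation}\label{eq:approx}
gw=\lim_{r\to\infty}g_rw
\end{equation}
for every vector $w$ of an object of $\Tind$. Hence closed $\gl(\infty)$-submodules of such an object are $\gl(V)$-stable, and continuous $\gl(\infty)$-homomorphisms between such objects commute with $\gl(V)$.
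\end{lem}

\begin{proof}
It is enough to treat $w=u\otimes\varphi\in V^{\otimes p}\otimes(V^{\otimes q})^*$. On any fixed element of a tensor power of $V$, the operators $g_r$ and $g$ agree for large $r$. So $g_ru=gu$ for large $r$, and $g_r\varphi\to g\varphi$ pointwise, that is, in $(V^{\otimes q})^*$.
\end{proof}

\subsection{The equivalences}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item The functors $\bC\colon\Talg\to\Tind$ and $(\,\cdot\,)^{wt}\colon\Tind\to\Talg$ are mutually quasi-inverse equivalences.
\item Continuous duality is an antiequivalence between $\Tind$ and $\Tpro$. Hence $\bD\colon\Talg\to\Tpro$ is an antiequivalence.
\item $\Tind$ and $\Tpro$ are abelian subcategories of $\mathcal I$ and $\mathcal P$: each morphism has closed image and is open onto it, and its kernel and cokernel are the usual ones, with the subspace and quotient topologies.
\end{enumerate}
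\end{thm}

\begin{proof}
(i) If $A\subset M$ is a $\gl(\infty)$-submodule, its closure $\bC(A)$ is $\gl(\infty)$-stable, and so $\gl(V)$-stable by Lemma \ref{lem:approx}. Conversely, by Lemma \ref{lem:compl}(c), a closed $\gl(V)$-submodule $Z\subset\bC(M)$ equals $\bC(A)$ for the $\gl(\infty)$-submodule $A=Z\cap M$. By Lemma \ref{lem:compl}(b), the objects of $\Tind$ are therefore exactly the spaces
$$
\bC(A)/\bC(B)=\bC(A/B).
$$
Since $\bC(X)^{wt}=X$, restriction defines a map
$$
\Hom_{\Tind}(\bC(X),\bC(Y))\longrightarrow\Hom_{\Talg}(X,Y).
$$
It is injective because $X$ is dense. It is surjective because any $f\colon X\to Y$ is bounded by Corollary \ref{cor:bounded}, and its continuous extension $\bC(f)$ commutes with $\gl(\infty)$ by density, hence with $\gl(V)$ by Lemma \ref{lem:approx}.

(ii) The annihilator of a $\gl(V)$-stable subspace is $\gl(V)$-stable. So by Lemma \ref{lem:compl}(c) and the proof of (i), the closed $\gl(V)$-submodules of $\bD(M)$ are the subspaces $\bC(A)^\perp=\bD(M/A)$, with $A\subset M$ a $\gl(\infty)$-submodule. By Lemma \ref{lem:compl}(b), the objects of $\Tpro$ are exactly the spaces
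$$
\bD(M/B)/\bD(M/A)=\bD(A/B)=\bC(A/B)^* .
$$
Transposition preserves equivariance, so Lemma \ref{lem:dual} gives the claim.

(iii) By (i) and (ii), both categories are abelian, and every morphism is $\bC(f)$ or $\bD(f)$ for some $f\colon X\to Y$ in $\Talg$. Factor $f$ as $X\to X/\ker f\cong\operatorname{im}f\to Y$. By Lemma \ref{lem:compl}(b), the map $\bC(f)$ is the composite of a topologically split surjection with kernel $\bC(\ker f)$, an isomorphism, and a topologically split embedding with cokernel $\bC(\operatorname{coker}f)$. The same argument applies to $\bD(f)$, with kernel and cokernel interchanged.
\end{proof}

\section{Tensor products and a description of the functors}

We recall two topologies on $W\otimes W'$ from \cite{Bei}, in the form given in \cite[Section 12]{Po}. A subspace $E$ is open in $W\otimes^!W'$ if it contains $P\otimes W'+W\otimes P'$ for some open subspaces $P\subset W$, $P'\subset W'$. It is open in $W\otimes^*W'$ if it contains some $P\otimes P'$ and, for all $w\in W$ and $w'\in W'$, some $w\otimes Q'_w$ and some $Q_{w'}\otimes w'$, where $P,Q_{w'}\subset W$ and $P',Q'_w\subset W'$ are open subspaces. The completions are $W\otsh W'$ and $W\ots W'$. Both are functorial for continuous linear maps, so $\gl(V)$ acts on completed products of modules by the Leibniz rule.

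\begin{lem}\label{lem:tensor}
\leavevmode
\begin{enumerate}[(a)]
\item In $\mathcal P$ one has $(\varprojlim Z_n)\otsh(\varprojlim Z'_n)=\varprojlim\,(Z_n\otimes Z'_n)$. In particular, for linearly compact spaces, $\prod_a\CC e_a\otsh\prod_b\CC e'_b=\prod_{a,b}\CC(e_a\otimes e'_b)$.
\item In $\mathcal I$ one has $(\varinjlim W_n)\ots(\varinjlim W'_n)=\varinjlim\,(W_n\otsh W'_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) holds because $(Z\otimes Z')/(P\otimes Z'+Z\otimes P')=Z/P\otimes Z'/P'$.

(b) Put $W=\varinjlim W_n$ and $W'=\varinjlim W'_n$. We claim that a subspace $E$ is open in $W\otimes^*W'$ if and only if, for each $n$,
\begin{equation}\label{eq:open}
E\supset P_n\otimes W'_n+W_n\otimes P'_n\quad\text{for some open subspaces } P_n\subset W_n,\ P'_n\subset W'_n .
\end{equation}
Let $E$ be open. Take $w_1,\dots,w_s$ spanning $W_n$ modulo $P\cap W_n$. Then $P'_n=W'_n\cap P'\cap\bigcap_iQ'_{w_i}$ satisfies $W_n\otimes P'_n\subset E$, and $P_n$ is found symmetrically. Conversely, \eqref{eq:open} gives $P_m\otimes P'_n\subset E$ for all $m,n$, by using the larger index. So we can take $P=\sum_nP_n$ and $P'=\sum_nP'_n$. For $w\in W_m$ we take $Q'_w=\sum_{n\ge m}P'_n$, and symmetrically for $Q_{w'}$.

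By the claim, a continuous linear map from $W\otimes^*W'$ to a complete Hausdorff space is a compatible family of continuous linear maps on the spaces $W_n\otimes^!W'_n$. This is the same as a continuous linear map on $L=\varinjlim\,(W_n\otsh W'_n)$. The transition maps here are split embeddings of linearly compact spaces, so $L$ is complete and Hausdorff. Hence $L$ is the completion.
\end{proof}

\begin{thm}\label{thm:monoidal}
The categories $(\Tind,\ots)$ and $(\Tpro,\otsh)$ are symmetric monoidal, and the functors $\bC$, $(\,\cdot\,)^{wt}$, $(\,\cdot\,)^*$ and $\bD$ of Theorem \ref{thm:main} are symmetric monoidal. In particular, $\Tpro$ is antiequivalent to $\Talg$ as an abelian symmetric monoidal category.
\end{thm}

\begin{proof}
Let $X=A/B$ and $Y=A'/B'$ be presented in $M$ and $M'$. After reordering tensor factors, $M\otimes M'$ is a finite direct sum of modules $V^{p,q}$, and
$$
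X\otimes Y=(A\otimes A')/(B\otimes A'+A\otimes B')
$$
is a presentation. Since $(A\otimes A')\cap(M_n\otimes M'_n)=(A\cap M_n)\otimes(A'\cap M'_n)$, its filtration is $(X\otimes Y)_n=X_n\otimes Y_n$. The products of weight bases of $X_n$ and $Y_n$ form a weight basis of this space, so
$$
\overline X_n\otsh\overline Y_n=\overline{(X\otimes Y)}_n,\qquad X_n^\circ\otimes Y_n^\circ=(X\otimes Y)_n^\circ .
$$
Lemma \ref{lem:tensor} now yields topological isomorphisms
$$
\alpha\colon\bC(X)\ots\bC(Y)\to\bC(X\otimes Y),\qquad
\beta\colon\bD(X)\otsh\bD(Y)\to\bD(X\otimes Y),
$$
where $\alpha$ is the identity on the dense subspace $X\otimes Y$, and
\begin{equation}\label{eq:beta}
\langle\beta(\varphi\otimes\psi),\alpha(w\otimes w')\rangle=\varphi(w)\,\psi(w').
\end{equation}

The map $\alpha$ commutes with $\gl(\infty)$ by density. Formula \eqref{eq:approx} holds in its target, and by the Leibniz rule it holds for pure tensors $w\otimes w'$ in its source. So $\alpha$ commutes with $\gl(V)$. By \eqref{eq:beta}, so does $\beta$. Thus both categories are closed under their tensor products, and they have the unit $\CC=\bC(\CC)=\bD(\CC)$.

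Iterating $\alpha$ identifies every bracketing of a product of spaces $\bC(X)$ with $\bC$ of the product of the modules, by the identity on the dense algebraic tensor product of these modules. Iterating $\beta$ does the same for $\bD$, and sends a pure tensor of linear forms to their product; such tensors span a dense subspace. Therefore the usual associativity, symmetry and unit maps extend to isomorphisms of the completed products, and $\alpha$ and $\beta$ carry them to the images of those of $\Talg$. For the same reason $\alpha$ and $\beta$ are natural. So $\bC$ and $\bD$ are symmetric monoidal, and then so are $(\,\cdot\,)^{wt}$, which is quasi-inverse to $\bC$, and $(\,\cdot\,)^*\cong\bD\circ(\,\cdot\,)^{wt}$.
\end{proof}

The proof also describes the two functors without reference to a presentation.

\begin{cor}
Let $X$ be an object of $\Talg$.
\begin{enumerate}[(a)]
\item $\bC(X)$ consists of the formal sums $\sum_\chi x_\chi\in\prod_\chi X^\chi$ whose terms all lie in one finitely generated $\fb$-submodule of $X$.
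\item $\bD(X)$ consists of the linear forms on $X$ which vanish on all but finitely many weight spaces of each finitely generated $\fb$-submodule. The annihilators of these submodules form a base of neighborhoods of $0$.
\item $\bD(V_*)=V$, $\bD(V)=\bV$, and $\bD(V_*\otimes V)$ is the adjoint representation $\gl(V)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{prop:key}, the $X_n$ are cofinal among the finitely generated $\fb$-submodules of $X$. This gives (a) and (b). For (c), we have $\bC(V_*)=\bV$ and $\bC(V)=V$, and $V\otsh\bV=\varprojlim\Hom(V_n,V)=\gl(V)$ by Lemma \ref{lem:tensor}(a).
\end{proof}

The statements of \cite[Section 4]{EP1} on simple objects, projective objects and extensions in $\Tpro$ are the results of \cite{DPS} on $\Talg$, transported by this antiequivalence.

\end{document}
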